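\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Mc}{M_{H^\pm}}
\newcommand{\cM}{{\cal M}^2}

\title{The largest possible $H^\pm\to W^\pm H_1$ coupling\\ in the CP-violating type-II 2HDM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in closed form, the largest coupling of a heavy charged Higgs boson to a $W$ and the 125~GeV state $H_1$ that positivity and tree-level unitarity allow in the CP-violating two-Higgs-doublet Model (2HDM). In units of $g/2$, its square cannot exceed $M_1^2(M_*^2-M_1^2)/[(M^2-M_*^2)(M^2-2M_1^2)]$, where $M_*=712$~GeV is the Lee--Quigg--Thacker mass and $M>M_*$ is the largest scalar mass. The bound is attained, and we find all potentials that attain it at a given charged Higgs mass. With CP violation they cover a whole interval of $\tan\beta$, without it only isolated values. We deduce limits, independent of $\tan\beta$, on the $W^\pm H_1$ signal from resonant $H^\pm W^\mp$ production and from $tbH^\pm$ production at the Large Hadron Collider (LHC). The coupling bound extends to any number of doublets.
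\end{abstract}

\section{Introduction}

Since the discovery of a scalar near 125~GeV \cite{discovery}, a central question for the LHC has been whether it belongs to the single doublet of the Standard Model (SM) or to a larger Higgs sector. A second doublet would bring a charged Higgs boson, and could also be a new source of CP violation.

Basso et al.\ \cite{Basso} scanned the CP-violating 2HDM with type-II Yukawa couplings and proposed the search channel
\begin{equation}\label{channel}
pp\to H^\pm W^\mp\to W^+W^-H_1\to W^+W^-b\bar b .
\end{equation}
They found observable benchmark points with $\Mc\le470$~GeV, helped by resonant production through the heavier neutral states. The decay $H^\pm\to W^\pm H_1$ was later studied in top-associated production \cite{Enberg}, and ATLAS has searched for it up to 3~TeV \cite{ATLAS}. Meanwhile, $\bar B\to X_s\gamma$ has come to require $\Mc>670$~GeV \cite{bsg}, which excludes those points. Recent scans of the model can be found in \cite{Biekotter,Boto}. The fate of the channel thus depends on how large the $H_1H^\pm W^\mp$ coupling can be when the spectrum is heavy.

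In units of $g/2$ this coupling has modulus $|f_1|=(1-e_1^2)^{1/2}$, where $e_j$ is the $H_jW^+W^-$ coupling relative to the SM. Three kinds of result on it are available. Unitarity bounds the sum $\sum_je_j^2M_j^2$ \cite{LQT,Nagai,Bento}, which gives an explicit limit on $|f_1|$ that falls only as $1/M$. The decoupling expansion gives $|f_1|\propto v^2/M^2$, with a quartic coupling as an undetermined coefficient \cite{GH}. Finally, the relation between $e_1$ and the largest allowed masses has been explored by numerical scans \cite{KY,Blasi,JL}, which are the closest predecessors of this work. To our knowledge, the exact boundary has not been obtained.

Our first aim is to derive it. We shall prove that, when $M=\max(\Mc,M_3)$ exceeds the Lee--Quigg--Thacker mass $M_*$,
\begin{equation}\label{main}
\boxed{\;|f_1|^2\le F(M)\equiv\frac{M_1^2\,(M_*^2-M_1^2)}{(M^2-M_*^2)(M^2-2M_1^2)}\;}
\end{equation}
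Our second aim is to show that this cannot be improved under the same constraints, and to find where equality holds. For $\Mc=1$~TeV, for instance, the maximum $|f_1|=0.127$ is reached at every $\tan\beta$ between $0.13$ and $7.9$, but at all except isolated values it requires CP violation. Our third aim is to turn (\ref{main}) into limits on LHC signal rates. The scalar sector is treated at tree level, and all our numbers are evaluations of closed formulae.

The paper is arranged as follows. Section~\ref{sec:model} fixes the notation and section~\ref{sec:bounds} derives the bounds. Section~\ref{sec:bench} gives the points that saturate them and the consequences for the signal. Section~\ref{sec:future} considers future measurements and larger Higgs sectors, and section~\ref{sec:concl} concludes. The appendix treats the CP-conserving case and its decoupling limit.

\section{The model}\label{sec:model}

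We use the conventions of \cite{Basso}. The potential is
\begin{align}\label{pot}
V&=\frac{\lambda_1}{2}(\Phi_1^\dagger\Phi_1)^2+\frac{\lambda_2}{2}(\Phi_2^\dagger\Phi_2)^2
+\lambda_3(\Phi_1^\dagger\Phi_1)(\Phi_2^\dagger\Phi_2)+\lambda_4|\Phi_1^\dagger\Phi_2|^2
+\frac12\big[\lambda_5(\Phi_1^\dagger\Phi_2)^2+{\rm h.c.}\big]\nonumber\\
&\quad-\frac12\Big\{m_{11}^2\Phi_1^\dagger\Phi_1+\big[m_{12}^2\Phi_1^\dagger\Phi_2+{\rm h.c.}\big]+m_{22}^2\Phi_2^\dagger\Phi_2\Big\},
\end{align}
with complex $\lambda_5$ and $m_{12}^2$. The vacuum expectation values are $vc_\beta$ and $vs_\beta$, where $v=246$~GeV, $c_\beta=\cos\beta$ and $s_\beta=\sin\beta$, and we define $\mu^2={\rm Re}\,m_{12}^2/(2s_\beta c_\beta)$. In unitary gauge,
\begin{equation}
c_\beta\Phi_1+s_\beta\Phi_2=\begin{pmatrix}0\\ \frac{v+h}{\sqrt2}\end{pmatrix},\qquad
\Phi_\perp\equiv-s_\beta\Phi_1+c_\beta\Phi_2=\begin{pmatrix}H^+\\ \frac{\chi+i\eta_3}{\sqrt2}\end{pmatrix}.
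\end{equation}
The neutral mass-squared matrix $\cM$ acts on real vectors $\psi=(h,\chi,\eta_3)$. Its eigenstates $H_j$ have masses $M_1\le M_2\le M_3$, with $M_1=125$~GeV. We write $\hat h=(1,0,0)$ and $P={\rm diag}(0,1,1)$.

We shall also need the bilinears \cite{Maniatis,Ivanov}
\begin{equation}
r_0=\Phi_1^\dagger\Phi_1+\Phi_2^\dagger\Phi_2,\qquad r_1+ir_2=2\Phi_1^\dagger\Phi_2,\qquad r_3=\Phi_1^\dagger\Phi_1-\Phi_2^\dagger\Phi_2 .
\end{equation}
They fill the cone $r_0\ge0$, $G(r)\equiv r_0^2-\vec r^{\,2}\ge0$, and $G=0$ when the charged fields vanish. A unitary change of doublet basis rotates $\vec r$ and preserves $r_0$. The mass terms of $V$ are linear in $r$, and the quartic part is $\frac12Q(r)$, with $Q$ a real quadratic form. We use the same letter for a quadratic form and its symmetric bilinear form, and write $A\preceq B$ when $B-A$ is positive semidefinite.

\subsection{Gauge and Yukawa couplings}

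In notation adapted from \cite{GOO}, the unit eigenvector of $H_j$ is $(e_j,{\rm Re}f_j,{\rm Im}f_j)$, so that
\begin{equation}\label{sum}
e_j^2+|f_j|^2=1,\qquad e_1^2+e_2^2+e_3^2=1 .
\end{equation}
The $H_jW^+W^-$ and $H_jZZ$ couplings are $e_j$ times their SM values, and the $H_jH^\pm W^\mp$ coupling has modulus $g|f_j|/2$. In terms of the mixing angles of \cite{Basso},
\begin{equation}
e_1=\cos\alpha_2\cos(\alpha_1-\beta),\qquad f_1=\cos\alpha_2\sin(\alpha_1-\beta)+i\sin\alpha_2 .
\end{equation}
The type-II Yukawa couplings, relative to the SM, are
\begin{equation}\label{yuk}
\kappa_{tj}=e_j+f_j\cot\beta,\qquad \kappa_{bj}=e_j-f_j\tan\beta .
\end{equation}
Their real parts are the scalar couplings and their imaginary parts are, up to a sign, the pseudoscalar ones.

\section{Bounding the parameter space}\label{sec:bounds}

\subsection{Theoretical constraints}\label{sec:theo}

Only two conditions enter the derivation.
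\begin{itemize}
\item {\bf Positivity}: $Q(r)\ge0$ on the cone. This is necessary for $V$ to be bounded from below.

\item {\bf Tree-level unitarity}: the eigenvalues of the Hermitian high-energy scattering matrix $16\pi a_0$ have modulus at most $\Lambda$. They do not depend on the doublet basis. In any basis, even one with $\lambda_6$ and $\lambda_7$ terms, $\lambda_3-\lambda_4$ is an eigenvalue and
\begin{equation}
S=\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4\\2\lambda_3+\lambda_4&3\lambda_2\end{pmatrix}
\end{equation}
is a principal submatrix \cite{GI,KY,Bahl}. For the potential (\ref{pot}), the full spectrum consists of the eigenvalues of $S$ and of
\begin{equation}\label{eigs}
\begin{pmatrix}\lambda_1&\lambda_4\\\lambda_4&\lambda_2\end{pmatrix},\quad
\begin{pmatrix}\lambda_1&|\lambda_5|\\|\lambda_5|&\lambda_2\end{pmatrix},\quad
\lambda_3\pm\lambda_4,\quad\lambda_3\pm|\lambda_5|,\quad\lambda_3+2\lambda_4\pm3|\lambda_5| .
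\end{equation}
\end{itemize}
We define
\begin{equation}
K=\Lambda/3,\qquad M_*^2=Kv^2 .
\end{equation}
For numerical values we take the usual condition $|a_0|\le1/2$, i.e., $\Lambda=8\pi$ and $M_*=712$~GeV. The formulae hold for any $\Lambda$ such that $M_*^2>2M_1^2$.

\subsection{Experimental constraints}

The only measurement we impose besides $M_1$ and $v$ is the 95\% C.L.\ limit $\Mc>670$~GeV \cite{bsg}, and it enters only in section~\ref{sec:rates}. Higgs signal strengths, direct searches, electroweak precision data and the electron Electric Dipole Moment (EDM) restrict the model further \cite{Biekotter,Boto}. They can only remove points, as can a perturbativity cut on the $|\lambda_i|$, so all our upper bounds survive them. Statements that a bound is attained refer to the constraints of section~\ref{sec:theo}.

\subsection{The neutral mass matrix}\label{sec:matrix}

We first show that there are a real number $x$ and a symmetric matrix $N$ such that
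\begin{equation}\label{key}
\cM=xP+N,\qquad 0\preceq N\preceq M_*^2,\qquad \Mc^2-M_*^2\le x\le\Mc^2 .
\end{equation}
The argument has three steps, none of which uses the $Z_2$ symmetry of the quartic terms.

\paragraph{Unitarity bounds the quartic potential in every direction.}
Given a point of the cone, choose the basis in which $\vec r$ lies along the third axis, so that $\Phi_1^\dagger\Phi_2=0$. With $a_i=\Phi_i^\dagger\Phi_i\ge0$ and the couplings of that basis, $Q=\lambda_1a_1^2+\lambda_2a_2^2+2\lambda_3a_1a_2$. Hence
\begin{equation}
3Q=a^{\rm T}Sa+2(\lambda_3-\lambda_4)a_1a_2\le\Lambda(a_1+a_2)^2 .
\end{equation}
Together with positivity, this gives
\begin{equation}\label{twosided}
0\le Q(r)\le Kr_0^2\qquad\text{whenever }G(r)\ge0 .
\end{equation}
The backward cone is included because all the forms are even in $r$.

\paragraph{The restriction to the cone can be removed.}
We use the S-lemma \cite{Slemma}: if $A$ and $G$ are real quadratic forms, $G$ is positive somewhere, and $A\ge0$ wherever $G\ge0$, then $A-\nu G\succeq0$ for some $\nu\ge0$. For $A=Q$ this is a version of the known positivity criterion \cite{Ivanov}. We apply it also to $A=Kr_0^2-Q$, obtaining a second multiplier $\nu'\ge0$. With $\widetilde Q=Q-\nu G$ and $\omega=\nu+\nu'$, the two statements read
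\begin{equation}\label{sandwich}
0\preceq\widetilde Q\preceq D,\qquad D(r)\equiv(K-\omega)r_0^2+\omega\,\vec r^{\,2}.
\end{equation}
In particular $D\succeq0$, so that $0\le\nu\le\omega\le K$.

\paragraph{Expansion about the vacuum.}
To first order in the fields, $r=\bar r+vJ\psi$, where
\begin{equation}\label{J}
J\psi=(h,\;h\sin2\beta+\chi\cos2\beta,\;\eta_3,\;h\cos2\beta-\chi\sin2\beta),\qquad\bar r=\tfrac12v^2J\hat h .
\end{equation}
The spatial part of $J$ is an orthogonal map. Now $V$ equals its vacuum value $V_0$, plus a linear function of $r-\bar r$, plus $\frac12Q(r-\bar r)$. By stationarity, the linear function vanishes on the three-dimensional range of $J$. It is therefore a multiple of $G(r,\bar r)/v^2=\Phi_\perp^\dagger\Phi_\perp$. The coefficient is $\Mc^2$, because $H^\pm$ does not appear in $r-\bar r$ at first order. Substituting $Q=\nu G+\widetilde Q$ and $G(r-\bar r)=G(r)-2v^2\Phi_\perp^\dagger\Phi_\perp$, we obtain the identity
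\begin{equation}\label{sos}
V-V_0=x\,\Phi_\perp^\dagger\Phi_\perp+\tfrac12\nu\,G(r)+\tfrac12\widetilde Q(r-\bar r),\qquad x\equiv\Mc^2-\nu v^2 .
\end{equation}
For neutral fields $G(r)=0$, so the quadratic terms give $\cM=xP+N$ with $\psi^{\rm T}N\psi=v^2\widetilde Q(J\psi)$. Since $D(J\psi)=(K-\omega)h^2+\omega|\psi|^2\le K|\psi|^2$, eq.~(\ref{key}) follows.

\medskip
Comparing the eigenvalues of $\cM$ with those of $xP$, we also find
\begin{equation}\label{weyl}
x\le M_2^2\le M_3^2\le\max(x,0)+M_*^2 .
\end{equation}
Thus, if $M=\max(\Mc,M_3)$ exceeds $M_*$, then
\begin{equation}\label{xlow}
x\ge M^2-M_*^2>0 .
\end{equation}
Every term in (\ref{sos}) is then non-negative, and the vacuum is automatically a global minimum. Related mass limits for potentials with several vacua are discussed in \cite{Camacho,Chowdhury}.

\subsection{Bounds in $\alpha$ space}\label{sec:alpha}

Equation (\ref{key}) implies $N^2\preceq M_*^2N$. Let $\psi$ be the unit eigenvector of $H_1$. Then $N\psi=M_1^2\psi-xP\psi$ and $\psi^{\rm T}P\psi=|f_1|^2$, so that
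\begin{equation}
M_1^4-2xM_1^2|f_1|^2+x^2|f_1|^2\le M_*^2\big(M_1^2-x|f_1|^2\big),
\end{equation}
or equivalently
\begin{equation}\label{fx}
|f_1|^2\,x\,(x+M_*^2-2M_1^2)\le M_1^2(M_*^2-M_1^2).
\end{equation}
The coefficient of $|f_1|^2$ increases strictly with $x$ for $x>0$. Inserting (\ref{xlow}) proves (\ref{main}). In terms of the mixing angles, and for any $\alpha_3$ and $\mu$,
\begin{equation}
\sin^2\alpha_2+\cos^2\alpha_2\sin^2(\alpha_1-\beta)\le F(M).
\end{equation}
The function $F$ is decreasing, and it is smaller than one for
\begin{equation}
M>M_0\equiv(M_*^2+M_1^2)^{1/2}=723\text{ GeV}.
\end{equation}
In this range (\ref{weyl}) and (\ref{xlow}) give $M_2>125$~GeV, so nothing is lost by taking the observed boson to be the lightest state.

We can instead apply $N^2\preceq M_*^2N$ to $\hat h$. As $N\hat h=\cM\hat h$, this gives
\begin{equation}\label{moment}
\sum_je_j^2M_j^4\le M_*^2\sum_je_j^2M_j^2 .
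\end{equation}
This is a counterpart of the classical Bernstein--Szeg\H{o} inequality, by which a bounded trigonometric polynomial has a small slope where it is close to its minimum. By Cauchy--Schwarz, (\ref{moment}) implies the familiar sum rule $\sum_je_j^2M_j^2\le M_*^2$, from which $|f_1|^2\le(M_*^2-M_1^2)/(M_2^2-M_1^2)$.

For $M_2>M_*$, eqs.~(\ref{sum}) and (\ref{moment}) give $|f_1|^2M_2^2(M_2^2-M_*^2)\le(1-|f_1|^2)M_1^2(M_*^2-M_1^2)$, that is,
\begin{equation}\label{M2bound}
|f_1|^2\le\frac{M_*^2-M_1^2}{M_2^2-M_1^2}\times\frac{M_1^2}{M_2^2+M_1^2-M_*^2}=F\Big(\sqrt{M_2^2+M_1^2}\Big).
\end{equation}
The second factor is the gain over the familiar sum rule. It is about $1/33$ at $M_2=1$~TeV.

\subsection{Bounds at large $\tan\beta$}\label{sec:large}

At large $\tan\beta$ the $Z_2$ symmetry gives a further restriction. Write $r=r_++r_-$, where $r_+$ contains the components $0,3$ and $r_-$ the components $1,2$. The symmetry means that $Q$ does not mix the two parts, and the same then holds for $\Delta=\widetilde Q-D/2$. By (\ref{sandwich}), $-D/2\preceq\Delta\preceq D/2$, and therefore $|\Delta(r,r')|\le\frac12[D(r)D(r')]^{1/2}$.

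Let $p=J\hat h$ and $q=J\psi$, with $\psi$ any unit vector orthogonal to $\hat h$. From (\ref{J}),
\begin{equation}
D(p,q)=0,\qquad D(p_+),\,D(q_-)\le K,\qquad D(p_-),\,D(q_+)\le K\sin^22\beta .
\end{equation}
It follows that $|\widetilde Q(p,q)|=|\Delta(p_+,q_+)+\Delta(p_-,q_-)|\le K\sin2\beta$, and hence $|P\cM\hat h|\le M_*^2\sin2\beta$. On the other hand,
\begin{equation}
|P\cM\hat h|^2=\sum_{i<j}e_i^2e_j^2(M_j^2-M_i^2)^2\ge e_1^2|f_1|^2(M_2^2-M_1^2)^2 .
\end{equation}
We conclude that
\begin{equation}\label{largetb}
|e_1f_1|\le\frac{M_*^2\sin2\beta}{M_2^2-M_1^2},\qquad\text{i.e.,}\qquad
|e_1|\,|\kappa_{b1}-e_1|\le\frac{2M_*^2\sin^2\beta}{M_2^2-M_1^2}.
\end{equation}

The constant is within about 3\% of the best possible. Indeed, the couplings $\lambda_1=\lambda_2=\lambda$, $\lambda_3=K-2\lambda$, $\lambda_4=K+\lambda$, $\lambda_5=0$ are allowed for $0\le\lambda\le K/2$, and give $|P\cM\hat h|=(K-\lambda)v^2|\sin2\beta\cos2\beta|$. As $\tan\beta\to\infty$ we have $\lambda v^2\to M_1^2$ and $M_3\to M_2$, so the ratio of the two sides of (\ref{largetb}) tends to $1-M_1^2/M_*^2=0.97$.

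\section{Benchmark analysis}\label{sec:bench}

\subsection{Points of maximal coupling}

Fix $M>M_0$ and define
\begin{equation}\label{z}
z(M)=\frac{M_1^2(M^2-M_1^2)}{M_*^2(M^2-M_*^2)},
\end{equation}
which lies strictly between 0 and 1. Table~\ref{tab:points} lists three families of points, and we now verify that each has $|f_1|^2=F(M)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
&$B_1$&$B_2$&$B_3$\\\hline
$(\lambda_1,\dots,\lambda_5)/K$&$(0,0,2,-1,e^{-2i\delta})$&$(1,1,1,-2,0)$&$(0,0,1,1,0)$\\
Angles&$\sin^22\beta\cos^2\delta=z$&$\cos^22\beta=z$&$\sin^22\beta=z$\\
$\mu^2$&$M^2-M_*^2\sin^2\delta$&$M^2-M_*^2$&$M^2$\\\hline
$M_2^2$&$M^2-M_*^2$&$M^2-M_*^2$&$M^2-M_1^2$\\
$M_3^2$&$M^2-M_1^2$&$M^2-M_1^2$&$M^2$\\
$\Mc^2$&$M^2$&$M^2$&$M^2-M_*^2/2$\\\hline
\end{tabular}
\caption{Points that saturate (\ref{main}), with $z=z(M)$.}\label{tab:points}
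\end{table}

Substitution into $S$ and (\ref{eigs}) gives the scattering eigenvalues $\pm K,\pm3K$ for $B_1$ and $B_2$, and $0,\pm K,2K,\pm3K$ for $B_3$. Unitarity thus holds. Positivity is manifest from
\begin{equation}\label{extremal}
B_1,\,B_2:\quad Q=KG+K(\vec n\cdot\vec r)^2,\qquad\qquad B_3:\quad Q=\tfrac12KG+K(r_1^2+r_2^2),
\end{equation}
where $\vec n=(\cos\delta,\sin\delta,0)$ for $B_1$ and $\vec n=(0,0,1)$ for $B_2$. We fix the mass terms through (\ref{sos}), with $\nu$ the coefficient of $G$ in (\ref{extremal}) and $x=M^2-M_*^2$. The full potential is then bounded from below, the vacuum is a global minimum, and $\Mc^2=x+\nu v^2$.

In each case $N=M_*^2\Pi$, where $\Pi$ is an orthogonal projector, of rank one for $B_{1,2}$ and rank two for $B_3$. Hence $N^2=M_*^2N$, and (\ref{fx}) is an equality. It remains to check the masses. By (\ref{J}), the condition on the angles states that $\hat h^{\rm T}\Pi\hat h=z$. The plane spanned by $\hat h$ and $\Pi\hat h$ is invariant under $P$ and $\Pi$. On this plane $\cM$ has trace $x+M_*^2=M^2$ and determinant $zxM_*^2=M_1^2(M^2-M_1^2)$, so its eigenvalues are $M_1^2$ and $M^2-M_1^2$. The third eigenvalue is $x$ for $B_{1,2}$ and $x+M_*^2$ for $B_3$.

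Thus (\ref{main}) is optimal both as a function of $\Mc$ (by $B_{1,2}$) and as a function of $M_3$ (by $B_3$). The point $B_3$ also saturates (\ref{M2bound}). If the constraints are imposed as strict inequalities, $F$ is still the supremum. The form $(1-\epsilon)Q+\frac12\epsilon Kr_0^2$ satisfies them strictly, and a small shift of $z$ restores $M_1$.

The point $B_2$ is the tree-level Higgs sector of the Minimal Supersymmetric Standard Model with both $m_W$ and $m_Z$ replaced by $M_*$. There, $|f_1|^2=F$ is the well-known relation $\cos^2(\beta-\alpha)=M_h^2(m_Z^2-M_h^2)/[M_A^2(M_H^2-M_h^2)]$ \cite{GH,Djouadi}. Equation (\ref{main}) shows that this relation, so rescaled, is an upper bound for every 2HDM.

These points mark the theoretical boundary, and we do not claim that they pass the experimental constraints. In particular, the phase of $B_1$ is subject to the EDM limit. Of the three, only $B_3$ passes the additional cut $|\lambda_i|\lesssim10$ used in \cite{Basso}.

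\subsection{The role of CP violation}

At a given $\Mc>M_0$, the points $B_1$ and $B_2$ are the only ones with $|f_1|^2=F(\Mc)$. To see this, note that equality requires $x=\Mc^2-M_*^2$, so that $\nu=\omega=K$. Then (\ref{sandwich}) forces $\widetilde Q=\vec r^{\,\rm T}E\vec r$ with $0\preceq E\preceq K$, and $N$ is orthogonally equivalent to $v^2E$.

Equality also requires $(M_*^2-N)N\psi=0$ for the eigenvector $\psi$ of $H_1$. The first component of $N\psi$ is $M_1^2e_1$, which is non-zero because $F<1$. Therefore $E$ has an eigenvalue $K$. The couplings of $Q=KG+\widetilde Q$ are
\begin{equation}
\lambda_1=\lambda_2=E_{33},\qquad\lambda_3=2K-E_{33},\qquad\lambda_4=E_{11}+E_{22}-2K .
\end{equation}
The expectation value of $S$ in the state $(1,1)/\sqrt2$ is then $2K+{\rm tr}\,E$, and unitarity gives ${\rm tr}\,E\le K$. Hence $E=K\vec n\,\vec n^{\rm T}$ for a unit vector $\vec n$. The $Z_2$ symmetry sets $E_{13}=E_{23}=0$, which leaves $n_3=0$ or $n_3=\pm1$. Finally, the determinant computed above shows that $M_1$ fixes $z=z(\Mc)$. These are the points $B_1$ and $B_2$.

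The maximum is therefore reached precisely when
\begin{equation}\label{window}
\sin^22\beta\ge z(\Mc)\qquad\text{or}\qquad\cos^22\beta=z(\Mc).
\end{equation}
Throughout the interval defined by the first condition, the largest coupling does not depend on $\tan\beta$. For $B_1$, the vector $P\psi$ is parallel to $P\Pi\hat h\propto(0,\cos2\beta\cos\delta,\sin\delta)$, which gives
\begin{equation}
\sin^2\alpha_2=F(\Mc)\,\frac{1-z/\sin^22\beta}{1-z}.
\end{equation}
In the interior of the interval, $H_1$ thus couples to $W^+W^-$ and also has pseudoscalar Yukawa couplings, so CP is violated. At $\tan\beta=1$ we have $\sin^2\alpha_2=F$, so $F$ is also the exact maximum of the CP-odd fraction of $H_1$.

A CP-conserving model can reach the maximum only at $\sin^22\beta=z$ or $\cos^22\beta=z$. Elsewhere the loss can be large. We show in the appendix that, at $\tan\beta=3$ and large mass, CP violation raises the largest $H^\pm\to W^\pm H_1$ width by a factor of more than six.

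\subsection{Charged Higgs: width and branching ratio}

At leading order, and with the $b$ mass kept only in the Yukawa coupling, the relevant widths are \cite{Djouadi}
\begin{align}
\Gamma(H^\pm\to W^\pm H_1)&=\frac{|f_1|^2\Mc^3}{16\pi v^2}\,k^3,&
k^2&=\Big[1-\frac{(M_1+m_W)^2}{\Mc^2}\Big]\Big[1-\frac{(M_1-m_W)^2}{\Mc^2}\Big],\\
\Gamma(H^\pm\to tb)&=\frac{3\bar m_t^2\Mc}{8\pi v^2}\,k_t^2\,Y^2,&
Y^2&=\cot^2\beta+\frac{\bar m_b^2}{\bar m_t^2}\tan^2\beta ,
\end{align}
where $k_t=1-m_t^2/\Mc^2$ and the barred masses are those in the Yukawa couplings. Setting $|f_1|^2=F(\Mc)$ gives the exact maximum of the first width. For $\Lambda=8\pi$ it behaves as $(1-M_1^2/M_*^2)M_1^2/(6\Mc)$ at large mass. Other decay modes can only lower the Branching Ratio (BR), so
\begin{equation}\label{BR}
{\rm BR}(H^\pm\to W^\pm H_1)\le\frac{\rho|f_1|^2}{\rho|f_1|^2+Y^2},\qquad
\rho\equiv\frac{\Mc^2\,k^3}{6\bar m_t^2\,k_t^2}.
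\end{equation}

\subsection{$pp\to H^\pm W^\mp$ and $pp\to tbH^\pm$: signal rates}\label{sec:rates}

Lowering $\tan\beta$ enhances production through the top quark but suppresses the BR. As a result, $\tan\beta$ can be eliminated from the limit on their product.

Consider the resonant mechanism of \cite{Basso}, $gg\to H_j\to H^\pm W^\mp$ with $j=2$ or 3. We treat $H_j$ as an isolated narrow resonance produced through the top loop. Let $\sigma_g(M_j)$ be the larger of the gluon-fusion cross sections for a scalar and for a pseudoscalar of mass $M_j$, each with a top coupling of SM strength. The two amplitudes do not interfere in the total rate, so $\sigma(gg\to H_j)\le|\kappa_{tj}|^2\sigma_g(M_j)$. From (\ref{sum}), $|e_j|\le|f_1|$ and $|f_j|\le1$. Then (\ref{yuk}) and Cauchy--Schwarz give
\begin{equation}
|\kappa_{tj}|^2\le(|f_1|+\cot\beta)^2\le(1+1/\rho)\,(\rho|f_1|^2+Y^2).
\end{equation}
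The resonance requires $M_j>\Mc+m_W$, which exceeds 750~GeV by the $\bar B\to X_s\gamma$ limit. Since this is above $M_0$, the bound (\ref{main}) is effective in the whole resonant region of the type-II model. Multiplying by (\ref{BR}), we find
\begin{equation}\label{rateW}
\frac{\sigma(gg\to H_j\to H^\pm W^\mp\to W^+W^-H_1)}{\sigma_g(M_j)\,{\rm BR}(H_j\to H^\pm W^\mp)}
\le(1+\rho)F(M_j)\le(1+\rho)F(\Mc+m_W).
\end{equation}
Moreover, (\ref{key}) and (\ref{weyl}) imply $M_3^2\le\Mc^2+M_*^2$. The resonant mechanism is therefore closed for $\Mc>(M_*^2-m_W^2)/(2m_W)\simeq3.1$~TeV.

For top-associated production, which is the mode used in \cite{ATLAS}, the leading-order cross section is $Y^2\sigma_t(\Mc)$, with $\sigma_t$ independent of the other model parameters. Hence, for $\Mc>M_*$,
\begin{equation}\label{ratet}
\sigma(pp\to tbH^\pm)\,{\rm BR}(H^\pm\to W^\pm H_1)\le\rho\,F(\Mc)\,\sigma_t(\Mc).
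\end{equation}
Table~\ref{tab:num} collects numerical values.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\Mc$ [GeV]&800&1000&1500&2000&3000\\\hline
Maximum of $|f_1|$ and of $|\sin\alpha_2|$&0.308&0.127&0.0446&0.0235&0.0100\\
Largest $\tan\beta$ in (\ref{window})&5.1&7.9&10.0&10.6&11.0\\
Maximum of $\Gamma(H^\pm\to W^\pm H_1)$ [GeV]&14.3&4.9&2.1&1.4&0.89\\\hline
$(1+\rho)F(\Mc+m_W)$, eq.~(\ref{rateW})&0.25&0.097&0.031&0.016&0.0070\\
$\rho F(\Mc)$, eq.~(\ref{ratet})&0.51&0.14&0.038&0.019&0.0077\\\hline
\end{tabular}
\caption{Values for $M_*=712$~GeV and $m_W=80.4$~GeV. The last two rows use $m_t=173$~GeV and a representative running mass $\bar m_t=140$~GeV. They are upper limits, which we do not claim to be attained.}\label{tab:num}
\end{table}

The three points of \cite{Basso} that reach $S/\sqrt B>5$, namely $P_3$, $P_4$ and $P_5$, have $|f_1|^2\simeq0.097$, $0.12$ and $0.41$. Since $F(800\text{ GeV})=0.095$, such couplings are impossible once any scalar is heavier than 800~GeV. They can coexist with resonant production only if $670<\Mc<720$~GeV.

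Equation (\ref{rateW}) does not include box diagrams, off-shell exchange, $b$-quark-induced production or interference between overlapping resonances. We have not repeated the signal-to-background analysis of \cite{Basso}, and we make no claim about the significance that a search could reach below these limits.

\section{Future scenarios}\label{sec:future}

\subsection{A measured deviation in the $H_1W^+W^-$ coupling}

If a value $|e_1|<1$ is established, (\ref{main}) can be solved for the mass:
\begin{equation}
\max(\Mc^2,M_3^2)\le\frac{M_*^2}{2}+M_1^2+\sqrt{\Big(\frac{M_*^2}{2}-M_1^2\Big)^2+\frac{M_1^2(M_*^2-M_1^2)}{1-e_1^2}}\;.
\end{equation}
For $e_1=0.99$ ($0.999$) the entire scalar spectrum must lie below 967~GeV (1.50~TeV), and these limits are attained. The familiar sum rule, with the same $\Lambda$, gives only $M_2<5.0$~TeV (15.7~TeV).

\subsection{A signal above the bound}

An $H^\pm\to W^\pm H_1$ coupling in excess of (\ref{main}) could not be explained by adding heavier doublets. Take any number of doublets, with a general renormalisable potential that obeys positivity and unitarity, and a neutral vacuum. Choose the basis in which one doublet carries the vacuum expectation value and the others, $\Phi_a$, contain the charged mass eigenstates $H_a^\pm$. Let $f_{1a}$ be the complex component of $H_1$ along the neutral member of $\Phi_a$. The $H_1H_a^\pm W^\mp$ coupling has modulus $g|f_{1a}|/2$, and $f^2\equiv\sum_a|f_{1a}|^2=1-e_1^2$.

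For $f\ne0$, restrict the potential to $\Phi_a=(f_{1a}/f)\,\Phi_\perp$. The result is a 2HDM with the same vacuum. It inherits positivity. It also inherits unitarity, because its scattering matrix is a principal submatrix of the full one in a suitable basis. The eigenvector of $H_1$ lies in the retained subspace, so $H_1$ remains a mass eigenstate, and the charged mass squared becomes the weighted mean $\overline M^{\,2}$ given below. The derivation of (\ref{main}) did not use the $Z_2$ symmetry, and therefore
\begin{equation}
\sum_a|f_{1a}|^2\le F(\overline M),\qquad
\overline M^{\,2}=\frac{1}{f^2}\sum_a|f_{1a}|^2M_{H_a^\pm}^2 ,
\end{equation}
whenever $\overline M>M_*$. An excess would thus require a lighter charged scalar, fields other than doublets, or a failure of the tree-level treatment.

\section{Conclusions}\label{sec:concl}

For every $\Mc>723$~GeV, we have found the exact maximum of the $H_1H^\pm W^\mp$ coupling allowed by positivity and tree-level unitarity in the CP-violating 2HDM. The same function $F$ gives the largest $H^\pm\to W^\pm H_1$ width and the largest CP-odd fraction of the 125~GeV boson, and the coupling bound carries over to any number of doublets. All potentials that reach the maximum have been identified. Except at isolated values of $\tan\beta$, they violate CP.

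For the channel (\ref{channel}), the bound covers the whole resonant region that survives $\bar B\to X_s\gamma$, and it limits the top-loop resonant rate independently of $\tan\beta$, $\mu$ and the mixing angles.

The extremal potentials have large quartic couplings, for which loop corrections may be sizeable. A more cautious unitarity criterion is accommodated by lowering $\Lambda$, which changes only the value of $M_*$.

\appendix
\section{Appendix. CP conservation and the decoupling limit}

Let the potential be real, let $H_1$ be CP-even with CP-even partner $H$, and take $\tan\beta\ge1$. The elements $m^2=(\cM)_{hh}$ and $w=(\cM)_{h\chi}$ satisfy
\begin{equation}
m^2=M_1^2+f_1^2(M_H^2-M_1^2),\qquad|w|=|e_1f_1|(M_H^2-M_1^2).
\end{equation}
In the notation of section~\ref{sec:large}, with $\psi=(0,1,0)$ and $u=(1,0,0,1)$, we have $q_+=\cot\beta\,(p_+-u)$ and $q_-=\cot2\beta\;p_-$. Define $m_\pm\ge0$ by $m_\pm^2=v^2\widetilde Q(p_\pm)$. Then $m^2=m_+^2+m_-^2$ and
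\begin{equation}
w=\cot\beta\,\big[m_+^2-v^2\widetilde Q(p_+,u)\big]-|\cot2\beta|\,m_-^2 .
\end{equation}
Since $\widetilde Q(u)\le D(u)=K$, Cauchy--Schwarz gives $v^2|\widetilde Q(p_+,u)|\le m_+M_*$. Using $\cot\beta+|\cot2\beta|=1/\sin2\beta$, we obtain
\begin{equation}
w\le m(m+M_*)\cot\beta,\qquad -w\le m^2|\cot2\beta|+m_+M_*\cot\beta-\frac{m_+^2}{\sin2\beta}.
\end{equation}
Maximising the last expression over $m_+$ yields
\begin{equation}\label{cpc}
|e_1f_1|(M_H^2-M_1^2)\le\max\Big\{m(m+M_*)\cot\beta,\;\;m^2|\cot2\beta|+\tfrac14M_*^2\cot^2\beta\,\sin2\beta\Big\}.
\end{equation}
As a check, for $e_1=0.99$ and $\tan\beta=3$ this gives $M_H\lesssim563$~GeV. The CP-conserving scan of \cite{Blasi}, which also imposes electroweak precision data, finds a limit of about 550~GeV on the lightest additional scalar at the same point.

Now let $\Mc\to\infty$. By (\ref{key}) and (\ref{weyl}), $M_H/\Mc\to1$, and by (\ref{main}), $m\to M_1$ and $|e_1|\to1$. At $\tan\beta=3$, eq.~(\ref{cpc}) then bounds the limit of $|f_1|\Mc^2$ by $3.49\times10^4$~GeV$^2$. The CP-violating point $B_1$, at the same $\tan\beta$, has
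\begin{equation}
|f_1|\,\Mc^2\to M_1(M_*^2-M_1^2)^{1/2}=8.76\times10^4\text{ GeV}^2 .
\end{equation}
This is larger by a factor 2.5 in the coupling, and by a factor 6.3 in the width.

\begin{thebibliography}{99}
\bibitem{discovery} ATLAS Collaboration, arXiv:1207.7214; CMS Collaboration, arXiv:1207.7235.
\bibitem{Basso} L.~Basso, A.~Lipniacka, F.~Mahmoudi, S.~Moretti, P.~Osland, G.~M.~Pruna and M.~Purmohammadi, \emph{Probing the charged Higgs boson at the LHC in the CP-violating type-II 2HDM}, arXiv:1205.6569.
\bibitem{Enberg} R.~Enberg et al., arXiv:1502.02931.
\bibitem{ATLAS} ATLAS Collaboration, JHEP 02 (2025) 143, arXiv:2411.03969.
\bibitem{bsg} M.~Czaja et al., arXiv:2608.29864; M.~Misiak et al., arXiv:2608.29863.
\bibitem{Biekotter} T.~Biek\"otter, D.~Fontes, M.~M\"uhlleitner, J.~C.~Rom\~ao, R.~Santos and J.~P.~Silva, arXiv:2403.02425.
\bibitem{Boto} R.~Boto et al., arXiv:2601.15227.
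\bibitem{LQT} B.~W.~Lee, C.~Quigg and H.~B.~Thacker, Phys.\ Rev.\ D 16 (1977) 1519.
\bibitem{Nagai} R.~Nagai, M.~Tanabashi and K.~Tsumura, arXiv:1409.1709.
\bibitem{Bento} M.~P.~Bento, H.~E.~Haber, J.~C.~Rom\~ao and J.~P.~Silva, arXiv:1708.09408.
\bibitem{GH} J.~F.~Gunion and H.~E.~Haber, Phys.\ Rev.\ D 67 (2003) 075019, hep-ph/0207010.
\bibitem{KY} S.~Kanemura and K.~Yagyu, arXiv:1509.06060.
\bibitem{Blasi} S.~Blasi, S.~De~Curtis and K.~Yagyu, arXiv:1707.05273.
\bibitem{JL} D.~Jur\v{c}iukonis and L.~Lavoura, arXiv:1807.04244.
\bibitem{Maniatis} M.~Maniatis, A.~von~Manteuffel, O.~Nachtmann and F.~Nagel, hep-ph/0605184.
\bibitem{Ivanov} I.~P.~Ivanov, Phys.\ Rev.\ D 75 (2007) 035001, hep-ph/0609018.
\bibitem{GOO} B.~Grzadkowski, O.~M.~Ogreid and P.~Osland, arXiv:1409.7265.
\bibitem{GI} I.~F.~Ginzburg and I.~P.~Ivanov, Phys.\ Rev.\ D 72 (2005) 115010, hep-ph/0508020.
\bibitem{Bahl} H.~Bahl, M.~Carena, N.~M.~Coyle, A.~Ireland and C.~E.~M.~Wagner, arXiv:2210.00024, eqs.~(7)--(12).
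\bibitem{Slemma} The lemma is due to V.~A.~Yakubovich; see I.~P\'olik and T.~Terlaky, \emph{A survey of the S-lemma}, SIAM Rev.\ 49 (2007) 371.
\bibitem{Camacho} J.~M.~Camacho, C.~Mir\'o, M.~Nebot and T.~Tobarra, arXiv:2606.02710.
\bibitem{Chowdhury} D.~Chowdhury, K.~A.~Mohan, P.~Mondal and S.~Samanta, arXiv:2607.18380.
\bibitem{Djouadi} A.~Djouadi, Phys.\ Rept.\ 459 (2008) 1, hep-ph/0503173.
\end{thebibliography}

\end{document}
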